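\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\wot}{\widehat{\otimes}}
\newcommand{\lo}{L^1(G)}
\newcommand{\so}{S^1(G)}
\newcommand{\sa}{S^1\!A(G)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Segal algebras beyond SIN-groups]{Biflatness and Pseudo-Amenability of Segal algebras beyond SIN-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all Segal algebras on a locally compact group $G$ are
pseudo-amenable if and only if $G$ is an amenable [SIN]-group. We also
show that each of $\lo\cap L^p(G)$ ($1<p<\infty$), $\lo\cap C_0(G)$ and
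$\lo\cap A(G)$, under convolution, is pseudo-amenable, or approximately
biflat, exactly when $G$ is amenable and is either a [SIN]-group or
non-unimodular. This answers questions of Ghahramani and Zhang and of
Samei, Spronk and Stokke in the negative.
\end{abstract}

\maketitle

By Johnson's theorem \cite{Joh1}, the amenability of a locally compact
group $G$ is equivalent to that of the Banach algebra $\lo$. A proper
Segal algebra $\so$ in $\lo$ has no bounded approximate identity and so
cannot be amenable. Ghahramani and Zhang \cite{GZ} introduced
pseudo-amenability, in which the approximate diagonal is allowed to be
unbounded, and it is natural to ask whether this weaker property restores
Johnson's theorem for Segal algebras.

One implication is known. Samei, Spronk and Stokke
\cite[Theorem 3.1]{SSS}, and Choi, Ghahramani and Zhang \cite{CGZ},
proved that a group carrying a pseudo-amenable Segal algebra is amenable.
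The converse was obtained in \cite[Proposition 4.4]{GZ} under a
commutation hypothesis on an approximate identity, which is satisfied on
[SIN]-groups. In \cite{SSS} the homological notion of approximate
biflatness was introduced, and it was shown that on a [SIN]-group the
amenability of $G$, the approximate biflatness of $\so$ and the
pseudo-amenability of $\so$ are equivalent \cite[Corollary 3.2]{SSS}.
Whether the [SIN] hypothesis can be removed is asked in
\cite[Question 3, p.~123]{GZ} and, for both properties, in
\cite[Section 3]{SSS}. The problem is also recorded in \cite{CGZ} and
\cite[Section 4.1]{Zha}, and to our knowledge it has remained open. Later
theorems on related properties of general Segal algebras, due to
Alaghmandan \cite{Ala} and to Ghahramani and Loy \cite[Theorem 4.1]{GL},
also assume that $G$ is a [SIN]-group. By a theorem of Kotzmann and
Rindler \cite{KR}, these are precisely the groups on which central
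approximate identities are available.

In this paper we solve the problem, and we determine what happens for the
classical Segal algebras on an arbitrary locally compact group. The
answer depends on the modular function. On unimodular groups the [SIN]
condition is necessary, so that, for instance, $L^1\cap L^2$ on the real
Heisenberg group is neither pseudo-amenable nor approximately biflat. On
non-unimodular amenable groups the same algebras are even biflat.

Section 2 contains our tools, which are estimates for sums of widely
separated translates. In Section 3 we consider Segal algebras which
contain $\lo\cap A(G)$ and have a uniformly integrable unit ball; we say
that these are of Lebesgue type. We prove that a unimodular group with a
pseudo-amenable Segal algebra of Lebesgue type is a [SIN]-group
(Theorem \ref{UnimodThm}). The obstruction is a commutator with non-zero
trace.

In Section 4 the group is non-unimodular. We show that if it is amenable,
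then every Segal algebra containing $\lo\cap A(G)$ is biflat
(Theorem \ref{BiflatThm}). On the other hand, every non-unimodular group
carries a Segal algebra with no right approximate identity
(Theorem \ref{NoAIThm}).

Section 5 contains the two main results. A Segal algebra of Lebesgue type
with an approximate identity is pseudo-amenable, or approximately biflat,
if and only if $G$ is amenable and is either a [SIN]-group or
non-unimodular (Theorem \ref{MainA}). All Segal algebras on $G$ are
pseudo-amenable if and only if $G$ is an amenable [SIN]-group
(Theorem \ref{MainB}).

\section{Preliminaries}

\subsection{Algebras on locally compact groups}
Let $G$ be a locally compact group with identity $e$ and a fixed left
Haar measure. The modular function $\Delta$ is normalized by
$|Ey|=\Delta(y)|E|$. We call $G$ a [SIN]-group if $e$ has a base of
conjugation-invariant neighbourhoods. We write
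\[
L_gf(x)=f(g^{-1}x),\qquad \gamma(g)f(x)=f(g^{-1}xg),\qquad
\check f(x)=f(x^{-1}),
\]
and note that $f*\delta_y(x)=\Delta(y)^{-1}f(xy^{-1})$.

For the pairing $\la f,\varphi\ra=\int f\varphi$, the dual actions of
$\lo$ on $L^\infty(G)$ are
\[
(a\cdot\varphi)(x)=\int_G a(y)\varphi(xy)\,dy,\qquad
(\varphi\cdot a)(x)=\int_G a(y)\varphi(yx)\,dy.
\]
Thus $\la u*a,\varphi\ra=\la u,a\cdot\varphi\ra$ and
$\la a*u,\varphi\ra=\la u,\varphi\cdot a\ra$. A dot will always denote a
module action. Both $a\cdot\varphi$ and $\varphi\cdot a$ take the value
$\la a,\varphi\ra$ at $e$ and are bounded by
$\|a\|_1\|\varphi\|_\infty$. If $a,\varphi\in C_c(G)$, they belong to
$C_c(G)$, with supports in $(\supp\varphi)(\supp a)^{-1}$ and
$(\supp a)^{-1}(\supp\varphi)$ respectively, and
\begin{equation}\label{basic}
|(a\cdot\varphi)(x)|\leq\|a\|_\infty\|\varphi\|_1,\qquad
|(\varphi\cdot a)(x)|\leq\Delta(x)^{-1}\|a\|_\infty\|\varphi\|_1.
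\end{equation}

We use three standard properties of the Fourier algebra $A(G)$
\cite{Eym}: its norm dominates the uniform norm; left and right
translations act on it isometrically and continuously; and
$\|f*h\|_A\leq\|f\|_2\|\check h\|_2$ for $f,h\in C_c(G)$.

By a \emph{kernel} we mean a function $v=v'*v''$, where
$v',v''\in C_c(G)$ are non-negative and have integral $1$. Kernels lie in
$A(G)\cap C_c(G)$. For $k\in C_c(G)$, both $v\cdot k$ and $k\cdot v$ tend
uniformly to $k$ as the support of the kernel $v$ shrinks to $e$.

\subsection{Amenability properties}
Let $A$ be a Banach algebra and $\pi:A\wot A\to A$ its product map. An
\emph{approximate diagonal} is a net $(m_i)$ in $A\wot A$ such that
$a\cdot m_i-m_i\cdot a\to0$ and $\pi(m_i)a\to a$ for every $a\in A$. If
one exists, $A$ is \emph{pseudo-amenable}, and $(\pi(m_i))$ is then an
approximate identity. Unless qualified, approximate identities are
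two-sided and may be unbounded. The algebra $\lo$ has a bounded
approximate diagonal if and only if $G$ is amenable \cite{Joh1,Joh2}.

Following \cite{SSS}, $A$ is \emph{approximately biflat} if there are
bounded $A$-bimodule maps $\theta_i:(A\wot A)^*\to A^*$ such that
$\la a,\theta_i\pi^*\lambda\ra\to\la a,\lambda\ra$ for all $a\in A$ and
$\lambda\in A^*$. It is \emph{biflat} if a single such map $\theta$
satisfies $\theta\pi^*=\id_{A^*}$. Amenable algebras are biflat
\cite[Theorem 2.9.65]{Dal}.

\subsection{Segal algebras}
A \emph{Segal algebra} $\so$ is a dense, left translation invariant
subspace of $\lo$, complete in a norm $\|\cdot\|_S\geq\|\cdot\|_1$, on
which left translations act isometrically and continuously; see
\cite{RS}. It is an essential left $\lo$-module, with
$\|f*h\|_S\leq\|f\|_1\|h\|_S$. It is \emph{symmetric} if the maps
$f\mapsto f*\delta_y$ also act on it isometrically and continuously.
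We shall use the following results.

\begin{thm}[{\cite[Theorems 2.4 and 3.1, Corollary 3.2]{SSS}}]\label{Known}
\leavevmode
\begin{itemize}
\item[(i)] An approximately biflat Banach algebra with an approximate
identity is pseudo-amenable.
\item[(ii)] If some Segal algebra on $G$ is pseudo-amenable, then $G$ is
amenable.
\item[(iii)] Every Segal algebra on an amenable {\rm[SIN]}-group is
approximately biflat and pseudo-amenable.
\end{itemize}
\end{thm}

The Lebesgue--Fourier algebra $\sa=\lo\cap A(G)$ of Ghahramani and Lau
\cite{GLau}, normed by $\|f\|_1+\|f\|_A$, is a Segal algebra. Here its
product is always convolution. If $\sa\subset\so$, the inclusion is
bounded, by the closed graph theorem.

\begin{dfn}
A Segal algebra $\so$ is \emph{of Lebesgue type} if it contains $\sa$ and
\[
\omega(R)=\sup_{\|f\|_S\leq1}\int_{\{|f|>R\}}|f(x)|\,dx
\longrightarrow0\qquad(R\to\infty).
\]
\end{dfn}

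\begin{ex}\label{Classical}
With their sum norms, the algebras
\[
\lo\cap L^p(G)\quad(1<p<\infty),\qquad \lo\cap C_0(G),\qquad \sa
\]
are of Lebesgue type. Indeed $\omega(R)\leq R^{1-p}$ for the first, and
$\omega(1)=0$ for the other two. In each of them $y\mapsto f*\delta_y$ is
continuous, so kernels with shrinking supports form an approximate
identity. They are symmetric when $G$ is unimodular.
\end{ex}

\section{Sums of sparse translates}

Throughout this section $G$ is non-compact, and $(x_\alpha)$ is a net in
$G$ which eventually leaves each compact set. If $G$ is not unimodular we
also require that $\Delta(x_\alpha)\to\infty$.

A \emph{tail} is a set $\{x_\alpha:\alpha\geq\alpha_0\}$. We say that a
property of $(g_1,\dots,g_N)$ holds \emph{for sparse $N$-tuples} if it
holds whenever each $g_j$ is chosen from a suitable tail, which may
depend on $g_1,\dots,g_{j-1}$. Any two tails contain a third, so finitely
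many such properties can always be achieved together.

The basic example is disjointness of supports. Suppose that
$F_j\in C_c(G)$ depends only on $g_1,\dots,g_j$ and is supported in
$Cg_jC\cup Cg_j^{-1}C$, where the compact set $C$ depends only on
$g_1,\dots,g_{j-1}$. Then $F_1,\dots,F_N$ have pairwise disjoint supports
for sparse $N$-tuples.

Given a kernel $v$ and $k\in C_c(G)$, we shall study the pair
\begin{equation}\label{block}
a=\frac1N\sum_{j=1}^NL_{g_j}v,\qquad \varphi=\sum_{j=1}^NL_{g_j}k.
\end{equation}
Summing widely separated translates is an old device in the theory of
multipliers; see H\"ormander \cite{Hor} and Fig\`a-Talamanca and Gaudry
\cite{FG}. What matters here is that one of the two products of $a$ and
$\varphi$ nearly recovers $k$, while the other nearly averages its
conjugates.

\begin{lem}\label{BlockLem}
Let $v$ be a kernel, let $k,b,\psi\in C_c(G)$ and let $\eps>0$. For all
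sufficiently large $N$, the following hold for sparse $N$-tuples:
\begin{itemize}
\item[(i)] $a$ is a kernel, $\|a\|_A\leq\eps$, and
$\|\varphi\|_\infty=\|k\|_\infty$;
\item[(ii)] $\|\varphi\cdot a-k\cdot v\|_\infty\leq\eps$ and
$\|a\cdot\varphi-\frac1N\sum_j\gamma(g_j)(v\cdot k)\|_\infty\leq\eps$;
\item[(iii)] $\|\psi\cdot a\|_\infty\leq\eps$ and
$\|a\cdot\psi\|_\infty\leq\eps$;
\item[(iv)] $\|b\cdot\varphi\|_\infty=\|b\cdot k\|_\infty$ and
$\|\varphi\cdot b\|_\infty=\max_j\|(L_{g_j}k)\cdot b\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v_j=L_{g_j}v$ and $k_j=L_{g_j}k$, and write $v=v'*v''$. For sparse
tuples, each of the families
\[
(k_j),\quad(v_j),\quad(L_{g_j}v'),\quad(\psi\cdot v_j),\quad
(v_j\cdot\psi),\quad(b\cdot k_j),\quad(k_j\cdot b)
\]
has pairwise disjoint supports. Since $a=(N^{-1}\sum_jL_{g_j}v')*v''$, we
get $\|a\|_A\leq N^{-1/2}\|v'\|_2\|\check{v}''\|_2$, and (i) follows. Both
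norms in (iii) are at most $\|\psi\|_\infty/N$. Statement (iv) follows
from disjointness and the identity $b\cdot k_j=L_{g_j}(b\cdot k)$.

For (ii), a change of variable gives $k_j\cdot v_j=k\cdot v$ and
$v_j\cdot k_j=\gamma(g_j)(v\cdot k)$. Write $k_{<j}=\sum_{i<j}k_i$ and
$v_{<j}=\sum_{i<j}v_i$. The two differences in (ii) are then
$N^{-1}\sum_jF_j$ and $N^{-1}\sum_jF_j'$, where
\[
F_j=k_{<j}\cdot v_j+k_j\cdot v_{<j},\qquad
F_j'=v_j\cdot k_{<j}+v_{<j}\cdot k_j.
\]
For sparse tuples, each of the families $(F_j)$ and $(F_j')$ has pairwise
disjoint supports, and $\Delta\geq1$ on the support of $k_j\cdot v_{<j}$.
As $\|k_{<j}\|_\infty\leq\|k\|_\infty$ and
$\|v_{<j}\|_\infty\leq\|v\|_\infty$, it follows from \eqref{basic} that
both differences are bounded by
$N^{-1}(\|k\|_\infty+\|v\|_\infty\|k\|_1)$.
\end{proof}

We regard $\varphi$ as a functional on $\so$, so that
$\pi^*\varphi\in(\so\wot\so)^*$. The next estimate is independent of $N$.
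Its proof adapts the familiar count of $4$-cycles in the graph of a Sidon
set.

\begin{lem}\label{CycleLem}
Let $G$ be unimodular, let $\so$ be a Segal algebra of Lebesgue type, and
let $k\in C_c(G)$ with $\|k\|_\infty\leq M$. For every $N$, and for
sparse $N$-tuples,
\[
\|\pi^*\varphi\|\leq2M\omega(R)+\big(6RM^2\|k\|_1\big)^{1/3}
\qquad(R>0).
\]
\end{lem}

\begin{proof}
Let $E_j=g_j\supp k$ and $C_j=\bigcup_{i<j}E_i$. For sparse tuples,
\begin{equation}\label{sidon}
E_j\cap C_jC_j^{-1}C_j=\emptyset\qquad(1\leq j\leq N).
\end{equation}
In particular the $E_j$ are disjoint. Thus, with $\kappa_j=|L_{g_j}k|$,
we have $|\varphi|=\sum_j\kappa_j\leq M$.

Take $f,h$ in the unit ball of $\so$. Let $\mu$ and $\nu$ be the measures
with densities $|f|1_{\{|f|\leq R\}}$ and $|h|1_{\{|h|\leq R\}}$; each
has mass at most $1$. Then
\[
|\la f*h,\varphi\ra|\leq2M\omega(R)+I,\qquad\text{where }
I=\iint|\varphi(yz)|\,d\mu(y)\,d\nu(z).
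\]
Put $w_1=yz$, $w_2=y'z$, $w_3=y'z'$ and $w_4=yz'$. Two applications of
the Cauchy--Schwarz inequality give
\[
I^4\leq\int\prod_{s=1}^4|\varphi(w_s)|\,
d\mu(y)\,d\mu(y')\,d\nu(z)\,d\nu(z').
\]
Where the integrand is non-zero, each $w_s$ lies in exactly one $E_j$.
We have
\[
w_1=w_4w_3^{-1}w_2,\quad w_2=w_3w_4^{-1}w_1,\quad
w_3=w_2w_1^{-1}w_4,\quad w_4=w_1w_2^{-1}w_3,
\]
so by \eqref{sidon} the largest of the four indices occurs at least
twice. Hence the integrand is at most
\[
M^2\sum_{s<t}\sum_j\kappa_j(w_s)\kappa_j(w_t).
\]
Fix $s<t$. One of the two variables in $w_t$ does not occur in $w_s$. By
unimodularity, the integral of $\kappa_j(w_t)$ in that variable is at
most $R\|k\|_1$. The remaining integral of $\sum_j\kappa_j(w_s)$ is at
most $I$. There are six pairs $s<t$, so $I^4\leq6M^2R\|k\|_1I$.
\end{proof}

\section{Pseudo-amenability of $\so$ for unimodular groups}

We begin by choosing the net $(x_\alpha)$. The argument is a variant of
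the classical one relating invariant neighbourhoods to central vectors in
$L^2(G)$ (see \cite[13.10]{Dix}), combined with the least-norm argument
of Alaoglu and Birkhoff \cite{AB}.

If $K\neq\{e\}$ is a compact normal subgroup of $G$, with normalized Haar
measure $ds$, put
\[
Q_Kf(x)=f(x)-\int_Kf(sx)\,ds.
\]
Let $Q$ be either some $Q_K$ or the identity map. Then $Q$ is a
projection of norm at most $2$ on both $C_0(G)$ and $\lo$. It preserves
$C_c(G)$ and commutes with left and right translations, and hence with
convolutions and module actions. Put
\[
X=QC_0(G),\qquad X_c=QC_c(G).
\]
The space $X$ is closed in $C_0(G)$, and $X_c$ is dense in $X$. Also
$X_c$ contains a function taking the value $1$ at $e$; when $Q=Q_K$ this
is because $K\neq\{e\}$.

\begin{lem}\label{MixLem}
Let $G$ be unimodular and not a {\rm[SIN]}-group. Then there are a
projection $Q$ as above and a net $(x_\alpha)$, eventually leaving each
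compact set, such that
\begin{equation}\label{mix}
\|(L_{x_\alpha}k)\cdot b\|_\infty\to0\quad\text{and}\quad
\la b,\gamma(x_\alpha)k\ra\to0\qquad(k\in X_c,\ b\in C_c(G)).
\end{equation}
\end{lem}

\begin{proof}
The representation $\gamma$ is unitary on $L^2(G)$. Let $\mathcal F$ be
its space of fixed vectors. If $\mathcal F=\{0\}$, let $Q$ be the
identity. Otherwise consider the closed normal subgroup
\[
K=\{x\in G:L_x\xi=\xi\text{ for all }\xi\in\mathcal F\}.
\]
For a unit vector $\xi\in\mathcal F$ and $0<t\leq1$, the set
$\{x:\|L_x\xi-\xi\|_2\leq t\}$ is a conjugation-invariant neighbourhood
of $e$. It is compact, since $x\mapsto(L_x\xi\,|\,\xi)$ vanishes at
infinity. The intersection of all these sets is $K$, so $K$ is compact.
If $K$ were trivial, their finite intersections would form a base at $e$,
by compactness. Hence $K\neq\{e\}$, and we let $Q=Q_K$. In both cases
$X_c\perp\mathcal F$.

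Write $f^*=\overline{\check f}$. Take finite sets $B\subset C_c(G)$ and
$D\subset X_c$, and put $\eta=\sum_{f\in B}f^**f$ and
$\xi=\sum_{k\in D}k*k^*$. Evaluation at $e$ is a trace on $C_c(G)$, and
$(h\,|\,h')=(h*h'^*)(e)$. Therefore
\[
\sum_{f\in B}\sum_{k\in D}\|f*L_gk\|_2^2=(\gamma(g)\xi\,|\,\eta)
\qquad(g\in G).
\]
The vector of least norm in the closed convex hull of $\gamma(G)\xi$ lies
in $\mathcal F$. It is also orthogonal to $\mathcal F$, because
$\xi\in X_c$, so it is $0$. The non-negative numbers displayed above
therefore have infimum $0$. This yields a net $(x_\alpha)$ such that
$\|f*L_{x_\alpha}k\|_2\to0$ for all $f\in C_c(G)$ and $k\in X_c$. A
cluster point $g$ of this net would satisfy $f*L_gk=0$ for all such $f$
and $k$, contradicting $X_c\neq\{0\}$. So the net eventually leaves each
compact set.

For any kernel $v$,
\[
\|f*L_{x_\alpha}k\|_\infty\leq
\|f-v*f\|_1\|k\|_\infty+\|v\|_2\|f*L_{x_\alpha}k\|_2 ,
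\]
and so $\|f*L_{x_\alpha}k\|_\infty\to0$. Finally,
$(L_gk)\cdot b=\check b*L_gk$, and the value of this function at $g$ is
$\la b,\gamma(g)k\ra$.
\end{proof}

In the next two propositions $G$ is unimodular and not a [SIN]-group, and
$Q$ and $(x_\alpha)$ are those of Lemma \ref{MixLem}. The first
proposition will give us control over unbounded approximate identities.
Its proof is a successive correction of the kind used in S.~Brown's
factorization technique \cite{Bro}.

\begin{prop}\label{FactorProp}
Every $H\in X$ has the form $H=\psi\cdot b$ with $\psi\in C_0(G)$ and
$b\in\sa$. Consequently, if $\so\supset\sa$ and $(u_i)$ is any right
approximate identity for $\so$, then $\la u_i,H\ra\to H(e)$.
\end{prop}

\begin{proof}
We may assume that $\|H\|_\infty<1$. Starting from $b_0=\psi_0=0$, we
construct $b_n\in A(G)\cap C_c(G)$ and $\psi_n\in X_c$ with
$\|H-\psi_n\cdot b_n\|_\infty<4^{-n}$.

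Given $b_n$ and $\psi_n$, choose $\eps>0$ with $(4+2^n)\eps<4^{-n-1}$.
Choose $k\in X_c$ and then a kernel $v$ such that
\[
\|k\|_\infty<4^{-n},\qquad\|H-\psi_n\cdot b_n-k\|_\infty\leq\eps,\qquad
\|k\cdot v-k\|_\infty\leq\eps.
\]
By Lemma \ref{BlockLem} and \eqref{mix}, there is a pair \eqref{block}
with $\|a\|_A\leq1$, $\|\varphi\|_\infty<4^{-n}$ and
\[
\|\varphi\cdot a-k\|_\infty\leq2\eps,\qquad
\|\psi_n\cdot a\|_\infty\leq\eps,\qquad
\|\varphi\cdot b_n\|_\infty\leq\eps.
\]
Put $b_{n+1}=b_n+2^{-n}a$ and $\psi_{n+1}=\psi_n+2^n\varphi$. Expanding
the product gives
$\|H-\psi_{n+1}\cdot b_{n+1}\|_\infty\leq(4+2^n)\eps<4^{-n-1}$.

We have $\|b_{n+1}-b_n\|_{S^1\!A}\leq2^{1-n}$ and
$\|\psi_{n+1}-\psi_n\|_\infty\leq2^{-n}$. So the limits $b\in\sa$ and
$\psi\in C_0(G)$ exist, and $H=\psi\cdot b$. For the last assertion,
$\la u_i,H\ra=\la b*u_i,\psi\ra\to\la b,\psi\ra=H(e)$.
\end{proof}

We now construct a commutator on which the trace $H\mapsto H(e)$ does not
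vanish. The model is Voiculescu's use of sums of commutators with
non-zero trace to obstruct quasicentral approximate units relative to a
normed ideal \cite{Voi}.

\begin{prop}\label{CommProp}
Let $\so$ be of Lebesgue type. There are $b\in\so$,
$\Phi\in(\so\wot\so)^*$ and $H\in X$ such that $H(e)\neq0$ and
\begin{equation}\label{comm}
\la b\cdot m-m\cdot b,\Phi\ra=\la\pi(m),H\ra\qquad(m\in\so\wot\so).
\end{equation}
\end{prop}

\begin{proof}
Fix $k_0\in X_c$ with $k_0(e)=1$, and let $M_n=2^n\|k_0\|_\infty$. For
$n\geq1$ choose $R_n>0$, and then $\eta_n>0$, such that
\begin{equation}\label{constants}
\begin{gathered}
M_n\omega(R_n)\leq4^{-n},\qquad(6R_nM_n^2\eta_n)^{1/3}\leq4^{-n},\\
R_n\eta_n\leq4^{-n},\qquad\eta_n\leq4^{-n-2}.
\end{gathered}
\end{equation}
We shall construct kernels $a_n$ and functions
$\varphi_n,k_{n+1}\in X_c$ for $n\geq0$. Write
\[
b_n=\sum_{i<n}2^{-i}a_i,\qquad\psi_n=\sum_{i<n}2^i\varphi_i,\qquad
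H_n=\psi_n\cdot b_n-b_n\cdot\psi_n+k_n,
\]
so that $H_n\in X_c$ and $H_0=k_0$. We require that
\begin{itemize}
\item[(a)] $\|a_n\|_A\leq1$, and $\|\pi^*\varphi_n\|\leq3\cdot4^{-n}$ if
$n\geq1$;
\item[(b)] $\|k_{n+1}\|_\infty\leq M_{n+1}$ and
$\|k_{n+1}\|_1\leq\eta_{n+1}$;
\item[(c)] $\|H_{n+1}-H_n\|_\infty\leq2^{-n-2}$.
\end{itemize}

Suppose that $b_n$, $\psi_n$ and $k_n$ are known. Let
$\eps=2^{-n-3}/(8+2^n)$, and choose a kernel $v$ such that $v\cdot k_n$
and $k_n\cdot v$ are uniformly within $\eps$ of $k_n$. Take $N$ large
enough for Lemma \ref{BlockLem}, applied to $v,k_n,b_n,\psi_n,\eps$, and
so large that
\[
\frac{2(\|k_n\|_2^2+1)}{N\eps}\leq\eta_{n+1}.
\]
Let $(a_n,\varphi_n)$ be the pair \eqref{block} formed from $v$ and
$k_n$, and put $w=N^{-1}\sum_j\gamma(g_j)k_n\in X_c$. For sparse
$N$-tuples, (a) holds by Lemmas \ref{BlockLem} and \ref{CycleLem} and
\eqref{constants}. By Lemma \ref{BlockLem}, \eqref{basic} and
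\eqref{mix}, we also have
\begin{equation}\label{errors}
\begin{gathered}
\|\varphi_n\cdot a_n-k_n\|_\infty\leq2\eps,\qquad
\|a_n\cdot\varphi_n-w\|_\infty\leq2\eps,\\
\|\psi_n\cdot a_n\|_\infty\leq\eps,\qquad
\|a_n\cdot\psi_n\|_\infty\leq\eps,\\
\|\varphi_n\cdot b_n\|_\infty\leq\eps,\qquad
\|b_n\cdot\varphi_n\|_\infty\leq\|b_n\|_\infty\|k_n\|_1,
\end{gathered}
\end{equation}
as well as $|(\gamma(g_j)k_n\,|\,\gamma(g_i)k_n)|\leq1/N$ for $i<j$. Fix
a tuple with all these properties. The last of them gives
$\|w\|_2^2\leq(\|k_n\|_2^2+1)/N$.

Let $w'=w\max\{0,1-\eps/|w|\}$, with $w'=0$ where $w=0$. Then
$w'\in C_c(G)$ and
\[
|w-w'|\leq\eps,\qquad|w'|\leq|w|\leq M_n,\qquad|w'|\leq|w|^2/\eps.
\]
Hence $k_{n+1}=Qw'$ satisfies (b). Since $Qw=w$, we also have
$\|k_{n+1}-w\|_\infty\leq2\eps$. Now
\begin{align*}
H_{n+1}-H_n={}&(\varphi_n\cdot a_n-k_n)-(a_n\cdot\varphi_n-k_{n+1})\\
&+2^{-n}(\psi_n\cdot a_n-a_n\cdot\psi_n)
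+2^n(\varphi_n\cdot b_n-b_n\cdot\varphi_n).
\end{align*}
By \eqref{errors}, its norm is at most
$(8+2^n)\eps+2^n\|b_n\|_\infty\|k_n\|_1$. The first term equals
$2^{-n-3}$. The second is $0$ when $n=0$, and is at most
$2^{n+1}\eta_n\leq2^{-n-3}$ when $n\geq1$. This proves (c) and completes
the construction.

By (a), $(b_n)$ converges to some $b$ in $\sa$, and hence in $\so$, and
$(\pi^*\psi_n)$ converges in norm to some $\Phi$. By (c), $(H_n)$
converges uniformly to some $H\in X$ with $|H(e)-1|\leq1/2$. Let
$m\in\so\wot\so$ and $u=\pi(m)$. Then
\[
\la b_n\cdot m-m\cdot b_n,\pi^*\psi_n\ra
=\la u,\psi_n\cdot b_n-b_n\cdot\psi_n\ra
=\la u,H_n\ra-\la u,k_n\ra.
\]
By (b) and \eqref{constants},
$|\la u,k_n\ra|\leq(M_n\omega(R_n)+R_n\eta_n)\|u\|_S\to0$. Letting
$n\to\infty$ gives \eqref{comm}.
\end{proof}

\begin{thm}\label{UnimodThm}
Let $G$ be unimodular and let $\so$ be of Lebesgue type.
\begin{itemize}
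\item[(i)] If $\so$ is pseudo-amenable, then $G$ is a {\rm[SIN]}-group.
\item[(ii)] If $\so$ is biflat, then $G$ is compact or discrete.
\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that $G$ is not a [SIN]-group and that $(m_i)$ is an
approximate diagonal for $\so$. Put $m=m_i$ in \eqref{comm}. The left
side tends to $0$. Since $(\pi(m_i))$ is an approximate identity, the
right side tends to $H(e)\neq0$ by Proposition \ref{FactorProp}. This is
a contradiction.

(ii) Suppose that $G$ is neither compact nor discrete, and use in
Section 2 any net which eventually leaves each compact set. Take
$k\in C_c(G)$ with $0\leq k\leq1=k(e)$, and a kernel $v$ with
$\la v,k\ra\geq1/2$. By Lemmas \ref{BlockLem} and \ref{CycleLem}, there
is a pair \eqref{block} with $\|a\|_{S^1\!A}\leq2$ and
\[
\|\pi^*\varphi\|\leq\inf_{R>0}\big(2\omega(R)+(6R\|k\|_1)^{1/3}\big).
\]
By positivity $\la a,\varphi\ra\geq1/2$. Hence
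$\|\varphi\|_{\so^*}\geq1/(4c)$, where $c$ is the norm of the inclusion
$\sa\to\so$. As $G$ is not discrete, $\|k\|_1$ can be made arbitrarily
small. Thus $\pi^*$ is not bounded below, and has no bounded left
inverse.
\end{proof}

\section{Biflatness of $\so$ for non-unimodular groups}

Throughout this section $G$ is not unimodular, and $g\in G$ is a fixed
element with $\Delta(g)>1$.

For a symmetric Segal algebra on an amenable group,
\cite[Theorem 3.3]{SSS} gives an approximate diagonal in the larger space
$\lo\wot\so$. The modular function provides a way back from that space to
$\so\wot\so$. This is the first half of the next proof; the second half
is the standard use of a bounded approximate diagonal.

\begin{thm}\label{BiflatThm}
If $G$ is amenable and not unimodular, then every Segal algebra $\so$
containing $\sa$ is biflat.
\end{thm}

\begin{proof}
Let $c$ be the norm of the inclusion $\sa\to\so$. For $f\in\sa$,
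\[
\|f*\delta_{g^n}\|_S\leq c\big(\|f\|_1+\Delta(g)^{-n}\|f\|_A\big).
\]
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For
$\Phi\in(\so\wot\so)^*$, $f\in\sa$ and $h\in\so$, put
\[
\la f\otimes h,J\Phi\ra
=\lim_{n\to\mathcal U}
\la(f*\delta_{g^n})\otimes(\delta_{g^{-n}}*h),\Phi\ra.
\]
This is bilinear in $(f,h)$ and bounded by $c\|\Phi\|\|f\|_1\|h\|_S$.
Since $\sa$ is dense in $\lo$, we obtain a bounded linear map
\[
J:(\so\wot\so)^*\to(\lo\wot\so)^*.
\]
Right translation commutes with left convolution, and left translation
commutes with right convolution, so $J$ is an $\so$-bimodule map.
Moreover, for $\lambda\in\so^*$,
\begin{equation}\label{Jpi}
\la f\otimes h,J\pi^*\lambda\ra=\la f*h,\lambda\ra
\qquad(f\in\lo,\ h\in\so).
\end{equation}
This is immediate for $f\in\sa$ and extends by continuity.

Let $(m_\beta)$ be a bounded approximate diagonal for $\lo$, and let
$\mathcal V$ be an ultrafilter refining the order filter of its index
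set. For $m\in\lo\wot\lo$ and $h\in\so$, the rule
$(f\otimes f')\cdot h=f\otimes(f'*h)$ defines $m\cdot h\in\lo\wot\so$,
with $\|m\cdot h\|\leq\|m\|\|h\|_S$. So
\[
\la h,\theta\Phi\ra=\lim_{\beta\to\mathcal V}\la m_\beta\cdot h,J\Phi\ra
\]
defines a bounded map $\theta:(\so\wot\so)^*\to\so^*$. For $a,h\in\so$
we have $(m_\beta\cdot h)\cdot a=m_\beta\cdot(h*a)$ and
\[
\|a\cdot(m_\beta\cdot h)-m_\beta\cdot(a*h)\|
\leq\|a\cdot m_\beta-m_\beta\cdot a\|\,\|h\|_S\to0.
\]
Thus $\theta$ is a bimodule map. Finally, $(\pi(m_\beta))$ is a bounded
approximate identity for $\lo$, and $\so$ is an essential left module.
Hence $\pi(m_\beta)*h\to h$ in $\so$, and \eqref{Jpi} gives
$\theta\pi^*=\id$.
\end{proof}

Nevertheless, $G$ always carries a Segal algebra which is not
pseudo-amenable. To construct it we need one more lemma, which exploits
the fact that conjugation by $g$ contracts Haar measure. Write
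$\ell=\log\Delta$.

\begin{lem}\label{WanderLem}
Let $p,q\in C_c(G)$, and suppose that $k=p+q$ satisfies
$\|k\|_\infty\leq2$. Let $r\in\mathbb N$ and $\eta>0$. There are a kernel
$v^\sharp$ and functions $k^\sharp,p'\in C_c(G)$ such that
\begin{itemize}
\item[(i)] $|p'|\leq|k|$ and $\|p'\|_1\leq\eta$;
\item[(ii)] $\|k^\sharp\cdot v^\sharp-(k-p')\|_\infty\leq3/r$ and
$\|v^\sharp\cdot k^\sharp\|_\infty\leq5/r$;
\item[(iii)] $\|f\cdot k^\sharp\|_\infty\leq
r\|f\|_\infty\|p\|_1+\|f\|_1\|q\|_\infty$ for all $f\in C_c(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be a compact neighbourhood of $e$ containing the supports of $p$
and $q$, and let $d=\max_C|\ell|$. Choose $s\in\mathbb N$ with
$s\ell(g)>4d$ and $r^2\Delta(g)^{-s}|C|<\eta/2$. Put $t_j=g^{2^js}$ for
$1\leq j\leq r$. The compact set
\[
Z=\bigcup_{j<i}(t_j^{-1}t_i)\,C\,(t_j^{-1}t_i)^{-1}
\]
has measure less than $\eta/2$. Choose $\chi\in C_c(G)$ with
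$1_Z\leq\chi\leq1$ and $\int\chi\leq\eta/2$. Then $p'=\chi k$ satisfies
(i).

The function $h=k-p'$ vanishes on $Z$ and outside $C$. If $j<i$ and
$t_i^{-1}xt_i\in C$, then $t_j^{-1}xt_j\in Z$. So at each point at most
one of the functions $\gamma(t_j)h$ is non-zero, and
\begin{equation}\label{wander}
\Big\|\frac1r\sum_j\gamma(t_j)h\Big\|_\infty\leq\frac2r.
\end{equation}
Take a kernel $v$, supported in $C$, such that $h\cdot v$ and $v\cdot h$
are uniformly within $1/r$ of $h$. Put
\[
v^\sharp=\frac1r\sum_jL_{t_j}v,\qquad k^\sharp=\sum_jL_{t_j}h.
\]
The functions $(L_{t_i}h)\cdot(L_{t_j}v)$ and $(L_{t_j}v)\cdot(L_{t_i}h)$
are bounded by $2$ and supported in
\[
\{x:|\ell(x)-(2^i-2^j)s\ell(g)|\leq2d\}.
\]
The integers $2^i-2^j$ with $i\neq j$ are distinct, so the corresponding
sets are pairwise disjoint. Hence the terms with $i\neq j$ contribute at
most $2/r$ in uniform norm to each of $k^\sharp\cdot v^\sharp$ and
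$v^\sharp\cdot k^\sharp$. The terms with $i=j$ contribute $h\cdot v$ and
$r^{-1}\sum_j\gamma(t_j)(v\cdot h)$ respectively. With \eqref{wander},
this gives (ii).

For (iii), write
$k^\sharp=\sum_jL_{t_j}((1-\chi)p)+\sum_jL_{t_j}((1-\chi)q)$. The first
sum has $L^1$-norm at most $r\|p\|_1$. The second has uniform norm at
most $\|q\|_\infty$, because the sets $t_jC$ are disjoint. Now use
\eqref{basic}.
\end{proof}

\begin{thm}\label{NoAIThm}
If $G$ is not unimodular, there is a Segal algebra $\so\supset C_c(G)$
with no right approximate identity. In particular, $\so$ is not
pseudo-amenable.
\end{thm}

\begin{proof}
We use Section 2 with the sequence $(g^n)$ as our net. Let
$r_n=4^{n+1}$, so that $\sum_{n\geq1}6/r_n=1/2$. Fix a kernel $a_0$ and
$\varphi_0\in C_c(G)$ with $0\leq\varphi_0\leq1$ and $\varphi_0=1$ on
$\supp a_0$. Put $p_0=-\varphi_0\cdot a_0$ and $q_0=0$.

For $n\geq1$ we construct kernels $a_n$ and functions
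$\varphi_n,p_n,q_n\in C_c(G)$. With
\[
b_n=\sum_{i=0}^n2^{-i}a_i,\qquad\psi_n=\sum_{i=0}^n2^i\varphi_i,
\]
they will satisfy:
\begin{itemize}
\item[(a)] $-\psi_n\cdot b_n=p_n+q_n$, where
$|p_n|\leq|p_{n-1}+q_{n-1}|$, $\|p_n\|_1\leq r_{n+1}^{-2}$ and
$\|q_n\|_\infty\leq6/r_n$;
\item[(b)] $\|a_n\|_\infty\leq1$, and
$\|a_n\cdot\varphi_i\|_\infty\leq6/r_n$ for $i\leq n$;
\item[(c)] $\la a_n,\varphi_i\ra=\la a_i,\varphi_n\ra=0$ for $i<n$;
\item[(d)] $\|f\cdot\varphi_n\|_\infty\leq
r_n\|f\|_\infty\|p_{n-1}\|_1+\|f\|_1\|q_{n-1}\|_\infty$ for $f=b_{n-1}$,
and for every $f\in C_c(G)$ with $|\ell|\leq n$ on $\supp f$.
\end{itemize}

Suppose that the stages before $n$ are complete. By (a),
$\|p_{n-1}+q_{n-1}\|_\infty\leq3/2$. Apply Lemma \ref{WanderLem} to
$p_{n-1}$ and $q_{n-1}$, with $r=r_n$ and $\eta=r_{n+1}^{-2}$, and put
$p_n=p'$. Let $(a_n,\varphi_n)$ be the pair \eqref{block} formed from
$v^\sharp$ and $k^\sharp$. Take $N$ large and the tuple sparse. Then (b)
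follows from Lemmas \ref{BlockLem} and \ref{WanderLem}(ii), and (c) holds
by disjointness of supports.

For the functions $f$ in (d), $|\ell|$ is bounded on
$\supp(f\cdot k^\sharp)$ by a constant independent of $f$. When the
numbers $\ell(g_j)$ are far enough apart, the summands in
$f\cdot\varphi_n=\sum_jL_{g_j}(f\cdot k^\sharp)$ therefore have disjoint
supports for all these $f$ at once. So (d) follows from
Lemma \ref{WanderLem}(iii).

By \eqref{basic}, $\|(L_{g^j}k^\sharp)\cdot b_{n-1}\|_\infty\to0$ as
$j\to\infty$. Lemmas \ref{BlockLem} and \ref{WanderLem}(ii) thus allow us
to arrange also that
\begin{gather*}
\|\varphi_n\cdot a_n-(p_{n-1}+q_{n-1}-p_n)\|_\infty\leq4/r_n,\\
\|\psi_{n-1}\cdot a_n\|_\infty\leq1/r_n,\qquad
2^n\|\varphi_n\cdot b_{n-1}\|_\infty\leq1/r_n.
\end{gather*}
Then $q_n=-\psi_n\cdot b_n-p_n$ has norm at most $6/r_n$. This gives (a)
and completes the construction.

Let $\so$ be the space of all $f\in\lo$ for which
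\[
\|f\|_S=\|f\|_1+\sum_{n=0}^\infty2^n\|f\cdot\varphi_n\|_\infty<\infty.
\]
Each summand is a continuous seminorm on $\lo$, so $\so$ is complete. As
$(L_xf)\cdot\varphi_n$ is a right translate of $f\cdot\varphi_n$, left
translations are isometric. They act continuously, by dominated
convergence. For $n\geq2$, the bound in (d) is at most
$(\|f\|_\infty+24\|f\|_1)/r_n$. It applies to any given $f\in C_c(G)$
once $n$ is large, so $C_c(G)\subset\so$. Hence $\so$ is a Segal algebra.

Let $b=\sum_{i\geq0}2^{-i}a_i\in\lo$. For $n\geq2$, (b) and (d) give
\begin{align*}
2^n\|b\cdot\varphi_n\|_\infty
&\leq2^n\|b_{n-1}\cdot\varphi_n\|_\infty
+\sum_{i\geq n}2^{n-i}\|a_i\cdot\varphi_n\|_\infty\\
&\leq\frac{2^n(\|a_0\|_\infty+49)+12}{r_n}.
\end{align*}
This is summable, so $b\in\so$. Define $\lambda\in\so^*$ by
\[
\lambda(f)=\sum_{n=0}^\infty2^n(f\cdot\varphi_n)(e)
=\lim_n\la f,\psi_n\ra.
\]
By (c), $\lambda(b)=1+\sum_{n\geq1}\la a_n,\varphi_n\ra$, so
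$|\lambda(b)|\geq1/2$ by (b).

Now let $u\in\so$. We have $\|u\cdot\psi_n\|_\infty\leq\|u\|_S$ and
$\|b-b_n\|_1\to0$. Therefore
\[
\lambda(b*u)=\lim_n\la b,u\cdot\psi_n\ra=\lim_n\la b_n,u\cdot\psi_n\ra
=\lim_n\la u,\psi_n\cdot b_n\ra=-\lim_n\la u,p_n+q_n\ra.
\]
The last limit is $0$, because $(p_n)$ is uniformly bounded,
$\|p_n\|_1\to0$ and $\|q_n\|_\infty\to0$. So $b$ is not in the closure of
$b*\so$.
\end{proof}

\section{Segal algebras on arbitrary groups}

We can now prove the main results. For the algebras of
Example \ref{Classical}, the first extends \cite[Corollary 3.2]{SSS} from
[SIN]-groups to all locally compact groups.

\begin{thm}\label{MainA}
Let $G$ be a locally compact group, and let $\so$ be a Segal algebra of
Lebesgue type with an approximate identity; for example $\lo\cap L^p(G)$
with $1<p<\infty$, $\lo\cap C_0(G)$, or $\sa$. The following are
equivalent:
\begin{itemize}
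\item[(i)] $G$ is amenable, and is either a {\rm[SIN]}-group or
non-unimodular;
\item[(ii)] $\so$ is approximately biflat;
\item[(iii)] $\so$ is pseudo-amenable.
\end{itemize}
If $G$ is not compact, then $\so$ is biflat if and only if $G$ is
amenable and is either discrete or non-unimodular.
\end{thm}

\begin{proof}
(i) $\Longrightarrow$ (ii) follows from Theorems \ref{Known}(iii) and
\ref{BiflatThm}, and (ii) $\Longrightarrow$ (iii) is
Theorem \ref{Known}(i). The implication (iii) $\Longrightarrow$ (i)
follows from Theorems \ref{Known}(ii) and \ref{UnimodThm}(i).

Let $G$ be non-compact. If $\so$ is biflat, then $G$ is amenable by the
first part, and is discrete or non-unimodular by
Theorem \ref{UnimodThm}(ii). Conversely, let $G$ be amenable. If it is
non-unimodular, apply Theorem \ref{BiflatThm}. If it is discrete, then
$\so$ is a dense left ideal in the unital algebra $\ell^1(G)$. So
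$\so=\ell^1(G)$, which is amenable and hence biflat.
\end{proof}

The second result shows that the [SIN] hypothesis in
\cite[Corollary 3.2]{SSS} cannot be weakened for any amenable group.

\begin{thm}\label{MainB}
For a locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is an amenable {\rm[SIN]}-group;
\item[(ii)] every Segal algebra on $G$ is pseudo-amenable.
\end{itemize}
When $G$ is unimodular, they are also equivalent to each of:
\begin{itemize}
\item[(iii)] every symmetric Segal algebra on $G$ is pseudo-amenable;
\item[(iv)] every symmetric Segal algebra on $G$ is approximately biflat.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{Known}(iii), statement (i) implies the other three. If
(ii) holds, then $G$ is unimodular by Theorem \ref{NoAIThm}. For
unimodular $G$, each of (ii), (iii) and (iv) applies to the symmetric
Segal algebra $\lo\cap L^2(G)$, and so implies (i) by
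Theorem \ref{MainA}.
\end{proof}

\begin{ex}
Let $1<p<\infty$. The real Heisenberg group is amenable and unimodular.
It is not a [SIN]-group, since every non-central element has an unbounded
conjugacy class. On this group the symmetric Segal algebra $L^1\cap L^p$
is therefore neither pseudo-amenable nor approximately biflat. The $ax+b$
group is amenable and not unimodular, and on it $L^1\cap L^p$ is biflat
and pseudo-amenable.
\end{ex}

\begin{rem}
Unimodularity is needed in the second half of Theorem \ref{MainB}. Let
$G=\mathbb Q_p\rtimes\mathbb Z$, with $\mathbb Z$ acting by powers of the
prime $p$, and let $e_n\in\lo$ be the normalized indicator of
$p^n\mathbb Z_p$. Let $\so$ be symmetric. Then $e_0*\so*e_0$ is a dense
ideal in the unital Banach algebra $e_0*\lo*e_0$, so $e_0\in\so$. Each
$e_n$ has the form $\delta_x*e_0*\delta_{x^{-1}}$, so
$\|e_n\|_S=\|e_0\|_S$. Hence
\[
\|f\|_S=\lim_n\|f*e_n\|_S\leq\|e_0\|_S\|f\|_1\qquad(f\in\so),
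\]
and $\so=\lo$. As $G$ is amenable, (iii) and (iv) hold, although $G$ is
not a [SIN]-group.
\end{rem}

\end{document}
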